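\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\opt}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Near-Optimal Motion Planning for Unlabeled Discs from a Single Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ unlabeled unit-disc robots in a polygonal workspace with $n$ edges, whose start and goal positions are well separated from each other and from the obstacles. Solovey, Yu, Zamir and Halperin proved that in time $\tilde{O}(m^4+m^2n^2)$ one can decide whether a solution exists and, if so, find one of total length at most $\opt+4m$. We give a simpler proof of this theorem. The assignment problem is solved once, and the goals are filled in decreasing order of their dual prices. This order keeps every parked robot out of the way of all later ones, so there is no recursion and no replanning. The running time improves to $O(m^3+m^2n^2\log n)$.
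\end{abstract}

\section{Introduction}

We consider the task of moving $m$ interchangeable unit discs from a set of start positions to a set of goal positions, amid polygonal obstacles with $n$ edges in total. Any robot may end at any goal, as long as all goals are filled and no collision occurs. The cost of a solution is the total distance traveled, and $\opt$ denotes the optimal cost.

Suppose that the start and goal positions are at distance at least $4$ from one another and at least $\sqrt5$ from the obstacles. For this setting Solovey et al.~\cite{SYZH} gave an algorithm that returns a solution of cost at most $\opt+4m$, or correctly reports that there is no solution, in time $\tilde{O}(m^4+m^2n^2)$, where $\tilde O$ hides logarithmic factors. We prove their theorem under the same assumptions, with cost at most $\opt+4(m-1)$ and running time $O(m^3+m^2n^2\log n)$.

The main difficulty is that a robot parked at a goal may obstruct the robots that move after it. The proof in~\cite{SYZH} handles this by recursion. It computes an optimal assignment and shows, by an exchange along a cycle, that some goal is \emph{standalone}, i.e., obstructs no path but its own. That goal is filled and becomes a new obstacle, and all the shortest paths and the assignment are computed afresh. One must then check that the new instance is solvable, still meets the assumptions, and has not become much more expensive. One also needs shortest paths in a workspace that is no longer polygonal.

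Our contribution is an observation that makes these steps unnecessary. The dual solution of the first assignment problem defines a \emph{height} on the free space, and every assigned path goes uphill. A path that goes uphill cannot run into a goal higher than its own, and the one operation that we perform on paths preserves this property. Hence it suffices to fill the goals from the highest to the lowest. That operation, a switch with the last robot blocking a path, is taken from~\cite{SYZH}, as is the geometric Lemma~\ref{lem:spoke}. We prove everything that we use about them. The only results we assume are two classical algorithms, stated in Section~\ref{sec:tools}.

Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:prelim} sets up the problem and outlines the method. Section~\ref{sec:theory} contains four short lemmas, and Section~\ref{sec:algorithm} contains the algorithm and its analysis. We close with some remarks in Section~\ref{sec:discussion}.

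\section{Related work}\label{sec:related}

Without separation, unlabeled motion planning is \textsc{pspace}-hard, as Solovey and Halperin showed for unit squares~\cite{SH}. For separated discs in a simple polygon, efficient algorithms were given by Adler et al.~\cite{ABHS} and, under weaker separation, by Banyassady et al.~\cite{BBB}. These do not approximate the total length. Turpin et al.~\cite{TMK} combine an assignment with priorities among the robots, but their objective is the length of the longest path.

The work closest to ours, apart from~\cite{SYZH}, is that of Farhana et al.~\cite{FFG}. They obtain the bound $\opt+4m$ with obstacle clearance about $1.614$, and constant-factor approximations for denser inputs. Their algorithm generalizes that of~\cite{SYZH}, and it retains the cycle argument, the recursion on a shrinking workspace, and the $\tilde{O}(m^4+m^2n^2)$ running time.

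Our height function has two antecedents. For agents on a graph, Yu and LaValle showed that a distance-optimal path set is acyclic and can be scheduled by exchanging tails of paths~\cite{YL12}, and that it induces an ordering of the vertices~\cite{YL13}. There an agent blocks only its own vertex, whereas a disc also blocks paths that merely pass nearby. In optimal transport, a $1$-Lipschitz function that grows at unit rate along the transport paths is known as a Kantorovich potential (see, e.g.,~\cite{EG}), and our construction of it is the standard one. What we add is that one such potential orders the goals of separated discs correctly, and continues to do so after the paths have been switched.

\section{Preliminaries and algorithm overview}\label{sec:prelim}

Let $\W\subset\mathbb{R}^2$ be the polygonal workspace and let $\Obs$ be its complement. Robots are open unit discs, identified with their centers. The \emph{free space} $\F$ is the set of points at distance at least $1$ from $\Obs$, and two robots collide when their centers are less than $2$ apart. We are given $m\geq1$ starts $S\subset\F$ and $m$ goals $T\subset\F$. A \emph{solution} is a continuous collision-free motion in $\F$ that takes the robots from $S$ to $T$.

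We write $|\pi|$ for the length of a path $\pi$, and $d(x,y)$ for the length of a shortest path from $x$ to $y$ in $\F$, with $d(x,y)=\infty$ if there is none. Paths need not be simple, so a point of a path always means a particular visit to that point. Running times refer to the usual real-RAM model, with unit-cost operations on segments, circular arcs and their lengths.

\subsection{Simplifying assumptions}

We call the $2m$ starts and goals \emph{sites}. As in~\cite{SYZH}, we assume that
\begin{align}
\|v-v'\|&\geq 4 &&\text{for any two sites } v,v',\label{eq:sep}\\
\|v-o\|&\geq \sqrt5 &&\text{for any site } v \text{ and } o\in\Obs.\label{eq:clear}
\end{align}
The \emph{zone} $Z(v)$ of a site $v$ is the open disc of radius $2$ around $v$. A moving robot collides with a robot standing at $v$ exactly when it is in $Z(v)$. By~\eqref{eq:sep}, a point within distance $2$ of a site lies in the zone of no other site. In particular, a point at distance exactly $2$ from a site lies in no zone at all.

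\subsection{Two classical algorithms}\label{sec:tools}

\emph{Shortest paths (Chew~\cite{Chew}).} Given $x,y\in\F$, in time $O(n^2\log n)$ one can compute a shortest path from $x$ to $y$ in $\F$, as a sequence of segments and circular arcs, or find that there is none.

\emph{The Hungarian method (see Lawler~\cite{Lawler}).} Given the $m^2$ costs $d(s,t)$, in time $O(m^3)$ one can either find that no bijection from $S$ to $T$ has finite total cost, or compute a bijection of minimum total cost together with a dual solution. The latter consists of real \emph{prices} $p(v)$, $v\in S\cup T$, such that
\begin{equation}\label{eq:dual}
p(t)\leq p(s)+d(s,t)\qquad\text{for all } s\in S,\ t\in T,
\end{equation}
with equality whenever $s$ is assigned to $t$.

\subsection{Overview of algorithm}

We compute an optimal assignment and its prices, and keep one path for each unfilled goal. The goals are handled in decreasing order of price. Each is filled by the last waiting robot that its path passes. If this robot had a different path, then that path is handed over to the robot whose goal has just been taken, at an extra cost of $4$.

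\section{Theoretical foundations}\label{sec:theory}

Throughout this section we assume that an assignment of finite cost exists. Number the sites so that the optimal assignment sends $s_i$ to $t_i$ and
\begin{equation}\label{eq:order}
p(t_1)\geq p(t_2)\geq\dots\geq p(t_m).
\end{equation}
Let $\ell_i=d(s_i,t_i)$, and let $\gamma_i:[0,\ell_i]\to\F$ be a shortest path from $s_i$ to $t_i$, parametrized by arc length.

We begin with the only use of assumption~\eqref{eq:clear}.

\begin{lemma}\label{lem:spoke}
If $v$ is a site, $x\in\F$ and $\|x-v\|\leq2$, then the segment $\overline{vx}$ lies in $\F$.
\end{lemma}
\begin{proof}
Suppose that some $o\in\Obs$ is at distance less than $1$ from the segment, and let $q$ be the point of the segment nearest to $o$. Both endpoints are in $\F$, so $q$ is not an endpoint, and $\overline{oq}$ is perpendicular to the segment. Then $\|o-v\|^2=\|o-q\|^2+\|q-v\|^2<1+4$, contrary to~\eqref{eq:clear}.
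\end{proof}

Next we extend the prices to the free space. The extension serves only the analysis and is never computed.

\begin{definition}
The \emph{height} of a point $x\in\F$ is
\[
h(x)=\min_{s\in S}\,\bigl(p(s)+d(s,x)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:height}
(a) For all $i$ and $0\leq u\leq\ell_i$ we have $h(\gamma_i(u))=p(s_i)+u$. In particular, $h(v)=p(v)$ for every site $v$.

(b) If $v$ is a site, $x\in\F$ and $\|x-v\|\leq2$, then $|h(x)-p(v)|\leq\|x-v\|$.
\end{lemma}
\begin{proof}
The triangle inequality gives $h(y)\leq h(x)+d(x,y)$ for all $x,y\in\F$, and~\eqref{eq:dual} gives $p(t_i)\leq h(t_i)$. Hence
\[
p(t_i)-(\ell_i-u)\leq h(\gamma_i(u))\leq p(s_i)+u.
\]
The two bounds agree because $p(t_i)=p(s_i)+\ell_i$, which proves~(a). Part~(b) follows, since $d(x,v)=\|x-v\|$ by Lemma~\ref{lem:spoke}.
\end{proof}

By~\eqref{eq:sep} we have $\ell_i\geq4$. Define the \emph{gates} of $s_i$ and $t_i$ to be $g(s_i)=\gamma_i(2)$ and $g(t_i)=\gamma_i(\ell_i-2)$. By Lemma~\ref{lem:height}(a),
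\begin{equation}\label{eq:gates}
h(g(s_i))=p(s_i)+2,\qquad h(g(t_i))=p(t_i)-2.
\end{equation}
A gate is within distance $2$ of its site, so by Lemma~\ref{lem:height}(b) it is at distance exactly $2$. Thus gates lie in no zone.

We can now say what it means for a path to go uphill.

\begin{definition}
A point is \emph{exposed} if it lies outside $\bigcup_{s\in S}Z(s)$. A \emph{track} from $s\in S$ to $t\in T$ is a path in $\F$ from $g(s)$ to $g(t)$ whose exposed points occur in nondecreasing order of height.
\end{definition}

By Lemma~\ref{lem:height}(a), the part of $\gamma_i$ between its gates is a track from $s_i$ to $t_i$. Tracks have the two properties that we need: they avoid higher goals, and they can be switched.

\begin{lemma}\label{lem:avoid}
A track to $t_j$ avoids the zones of $t_1,\dots,t_{j-1}$.
\end{lemma}
\begin{proof}
Suppose that a point $y$ of the track lies in $Z(t_i)$, where $i<j$. Both $y$ and the endpoint $g(t_j)$ are exposed, so $h(y)\leq p(t_j)-2$ by~\eqref{eq:gates}. But Lemma~\ref{lem:height}(b) and~\eqref{eq:order} give $h(y)>p(t_i)-2\geq p(t_j)-2$.
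\end{proof}

\begin{lemma}\label{lem:switch}
Let $\tau$ be a track from $s$, let $\tau'$ be a track from $s'$ to $t'$, and let $x$ be a point of $\tau$ with $\|x-s'\|=2$. Follow $\tau$ up to $x$, go straight to $s'$, go straight to $g(s')$, and then follow $\tau'$. The resulting \emph{switch path} is a track from $s$ to $t'$.
\end{lemma}
\begin{proof}
The two segments lie in $\F$ by Lemma~\ref{lem:spoke}, and their only exposed points are $x$ and $g(s')$. So we need only compare the heights of these two points. By Lemma~\ref{lem:height}(b) and~\eqref{eq:gates}, $h(x)\leq p(s')+2=h(g(s'))$.
\end{proof}

\section{Near-optimal algorithm for unlabeled planning}\label{sec:algorithm}

\subsection{The algorithm}

Compute a shortest path from every start to every goal, and run the Hungarian method. If no assignment has finite cost, report that there is no solution. Otherwise number the sites as in~\eqref{eq:order}, and let $\tau_i$ be the part of $\gamma_i$ between its gates. Then perform the following round for $j=1,\dots,m$.

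\begin{enumerate}
\item Let $s$ be the start from which $\tau_j$ comes. Let $x$ be the last point of $\tau_j$ that is within distance $2$ of a start that is still occupied, and let $s'$ be such a start.
\item Move the robot at $s'$ straight to $x$, along $\tau_j$ to $g(t_j)$, and straight to $t_j$. The other robots stand still.
\item If $s'\neq s$, let $\tau_k$, $k>j$, be the track from $s'$. Replace it by the switch path formed from $\tau_j$, $\tau_k$ and $x$.
\end{enumerate}

\subsection{Completeness and near-optimality}

\begin{theorem}\label{thm:complete}
Under assumptions~\eqref{eq:sep} and~\eqref{eq:clear}, the algorithm returns a solution if there is one, and otherwise reports that there is none.
\end{theorem}
\begin{proof}
Every solution induces an assignment of finite cost, so a negative report is correct. In the other case we show that the following holds before round $j$: \emph{the goals $t_1,\dots,t_{j-1}$ are occupied, the other robots are at their starts, and $\tau_j,\dots,\tau_m$ are tracks to $t_j,\dots,t_m$, one from each occupied start.} This is true for $j=1$.

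Consider round $j$. The point $x$ exists because $\tau_j$ begins at distance $2$ from the occupied start $s$. Moreover $\|x-s'\|=2$, since $\tau_j$ ends outside the open disc $Z(s')$ and so has no last point in it.

The two segments of Step~2 lie in $\F$ by Lemma~\ref{lem:spoke}. They stay within distance $2$ of $s'$ and of $t_j$, respectively, so they meet the zone of no standing robot. The part of $\tau_j$ between them avoids the zones of the occupied starts by the choice of $x$, and those of the occupied goals by Lemma~\ref{lem:avoid}. Hence the move is collision-free.

If $s'=s$, the remaining tracks already come from the remaining occupied starts. If $s'\neq s$, Step~3 replaces the track from the vacated start $s'$ by a track from $s$ to the same goal, by Lemma~\ref{lem:switch}. So the claim holds for $j+1$, and after round $m$ every goal is occupied.
\end{proof}

\begin{theorem}\label{thm:cost}
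The returned solution has cost at most $\opt+4(m-1)$.
\end{theorem}
\begin{proof}
Let $L$ be the distance traveled so far, plus the sum of $|\tau_i|+4$ over the unfilled goals $t_i$. At the end, $L$ is the cost of the solution. Initially $L=\sum_i\ell_i\leq\opt$, since any solution costs at least as much as the assignment that it induces.

In round $j$, let $x$ split $\tau_j$ into parts of lengths $a$ and $b$, in this order. The term $a+b+4$ leaves the sum, the robot travels $b+4$, and a switch lengthens $\tau_k$ by $a+4$. Thus $L$ grows by $4$ if there is a switch, and does not grow otherwise. The last round has no switch.
\end{proof}

\subsection{Complexity analysis}

\begin{theorem}\label{thm:time}
The algorithm runs in time $O(m^3+m^2n^2\log n)$.
\end{theorem}
\begin{proof}
The $m^2$ shortest paths take $O(m^2n^2\log n)$ time, and the assignment and the sorting take $O(m^3)$.

Store each track as a doubly linked list of \emph{pieces}, i.e., segments and arcs. A shortest path has no more pieces than the time spent computing it, so initially the tracks have $N=O(mn^2\log n)$ pieces in total. A round splits one piece and adds at most two more. To find $x$, scan $\tau_j$ backwards, testing each piece against the occupied starts in $O(m)$ time. Every scanned piece, except the one containing $x$, goes to the output and is never scanned again. A switch takes constant time. Hence all rounds together take $O(m(N+m))=O(m^2n^2\log n)$ time.
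\end{proof}

Theorems~\ref{thm:complete}--\ref{thm:time} together imply the theorem of~\cite{SYZH}.

\section{Discussion and future work}\label{sec:discussion}

\subsection{Improving the algorithm}

Solovey et al.\ observed that recomputing shortest paths dominates their running time in practice, and asked whether the output of the Hungarian method could yield more than one standalone goal. It does: its dual part gives the order of all $m$ goals. We have not implemented the resulting algorithm.

For simplicity we computed the $m^2$ shortest paths independently. According to the analysis in~\cite{SYZH}, one shared visibility graph yields all of them in time $\tilde O(m^3+mn^2)$, with $O(n)$ pieces each. With that subroutine $N=O(mn)$, and our whole algorithm takes $\tilde O(m^3+mn^2)$ time, a factor of $m$ below the original bound.

\subsection{Relaxing the separation conditions}

We apply Lemma~\ref{lem:spoke} to arbitrary free points within distance $2$ of a site, and this is why we need clearance $\sqrt5$. Our proof therefore does not cover the smaller separations of Farhana et al.~\cite{FFG}. We leave open whether a single height function can replace the recursion in their setting too.

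\end{document}
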